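\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbf T_\infty}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Volumes of balls in the Uniform Infinite Planar Triangulation:\\ exact laws and sharp growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the joint generating function of the volume of a metric ball, the volume of its hull and the perimeter of this hull in the Uniform Infinite Planar Triangulation (UIPT). It is given by elliptic integrals, and degenerates to M\'enard's formula \cite{M} when only the hull is counted. We also find the joint law of the volumes of all the balls around the root, and the Laplace transform of the volume of a ball in the Brownian plane. These formulas determine the almost sure growth of the UIPT: the volume $V_r$ of the ball of radius $r$ satisfies $\limsup V_r/(r^4\log\log r)=512\pi^2/\Gamma(1/4)^8$ and $\liminf V_r(\log\log r)^3/r^4=81/8$. For hulls the lower limit is the same, and the upper limit is governed by an integral test.
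\end{abstract}

\section{Introduction and main results}

Large random planar maps are discrete models of random surfaces, and one of their best known features is that a ball of radius $r$ contains about $r^4$ vertices. This exponent fixes the normalization under which they converge to the Brownian sphere \cite{LGbm,Mibm}. Its simplest setting is the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm \cite{AS}, for which Angel \cite{A} proved quartic growth up to powers of $\log r$.

The two main ways of exploring the UIPT, the peeling process \cite{A,CLG} and Krikun's skeleton decomposition \cite{Kr,CLGfpp}, fill in every finite region as soon as it is cut off from infinity. For this reason they have given exact results on \emph{hulls}, which are balls with their holes filled in. M\'enard \cite{M} computed the generating function of the volume of hulls, and Curien and M\'enard \cite{CM} did the same for hulls seen from infinity. The corresponding laws in the Brownian plane are due to Curien and Le Gall \cite{CLGhull}.

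Less is known about the balls themselves. Mean volumes can be read from the two-point function (see \cite{CM}), and Bouttier, Di Francesco and Guitter \cite{BDGvertex} obtained exact statistics for small neighbourhoods of a vertex in quadrangulations and Eulerian triangulations. In the continuum, Le Gall estimated the moments of the volume of balls and identified the Hausdorff gauge $r^4\log\log(1/r)$ of the Brownian sphere \cite{LGH}. He also described the area of spheres in the Brownian plane by a stochastic differential equation \cite{LGS}, and a related Markov property for quadrangulations appears in \cite{MD}. To our knowledge, neither the law of the volume of a ball of arbitrary radius, nor the Laplace transform of its scaling limit, has been computed. We do this here.

\bigskip

Let $\T$ be the UIPT of type I (loops and multiple edges are allowed), with root vertex $o$ and graph distance $d$. The ball $B_r$ is the union of the faces incident to a vertex at distance less than $r$ from $o$. The hull $B_r^\bullet$ is the union of $B_r$ and of the finite components of its complement. We write $V_r$ and $V_r^\bullet$ for their numbers of vertices, and $P_r$ for the length of the cycle $\partial B_r^\bullet$. Thus $V_r=\#\{v: d(o,v)\le r\}$. The main theorem of \cite{M} states that, if $b=t\sqrt{3-2t}$ with $t\in(0,1]$ and $\sinh^2\theta=3(1-t)/t$, then for every $r\geq0$
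\begin{equation}\label{eq:menard}
\E\big[b^{V_r^\bullet}\big]=\frac{3^{3/2}\cosh((r+1)\theta)}{\big(\cosh^2((r+1)\theta)+2\big)^{3/2}}.
\end{equation}
Our first result gives separate weights to the ball and to its holes.

\begin{theorem}\label{th:ball}
Fix $r\ge1$ and $0<a\le b\le1$, and let $t\in(0,1]$ be such that $b=t\sqrt{3-2t}$. For $y\in(0,t)$ set
\[
\sigma(y)=\frac{b-(t-y)\sqrt{3-2t-y}}{y},\qquad c(y)=3t(2-t)-2(b-a)\sigma(y),
\]
and $Q_y(x)=a^2-c(y)x+3x^2-x^3$. The values of $y$ for which $Q_y>0$ on $(-\infty,y]$ form an open interval $I$. On this interval the function
\[
\Lambda_r(y)=\int_0^y\frac{dx}{\sqrt{Q_y(x)}}-r\int_{-\infty}^0\frac{dx}{\sqrt{Q_y(x)}}
\]
has a positive derivative and exactly one zero $y_*$. For every $z\in[0,1]$,
\[
\E\Big[a^{V_r}\,b^{V_r^\bullet-V_r}\,z^{P_r-1}\Big]=\frac{1}{(1-zy_*)^{3/2}\,\Lambda_r'(y_*)}.
\]
\end{theorem}

Taking $b=z=1$ gives the generating function of the volume of the ball. When $a=b$ the cubic has a double root, the integrals are elementary, and we get back \eqref{eq:menard}. The same method gives the joint law of the volumes at all radii.

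\begin{theorem}\label{th:profile}
For all positive integers $r,n_1,\dots,n_r$,
\[
\P\big(V_k-V_{k-1}=n_k,\ 1\le k\le r\big)
=\big[y_1^{n_1-1}\cdots y_r^{n_r-1}\big]\,(1-y_r)^{-3/2}\prod_{k=1}^r\frac1{4\sigma_{k-1}}\Big(\frac{2}{\sigma_{k-1}+\sigma_k}\Big)^{n_k+1},
\]
where $y_0=0$, $\sigma_k=\sqrt{3-y_k-y_{k+1}}$ for $0\le k<r$, and $\sigma_r=(1-(1-y_r)^{3/2})/y_r$.
\end{theorem}

\bigskip

To describe the scaling limit, put
\[
J(m)=\frac12\int_1^\infty\frac{dv}{\sqrt{v^3-m(v-1)}}\quad\Big(m<\frac{27}4\Big),
\qquad \lambda_*=\frac{\Gamma(1/4)^8}{512\,\pi^2}\approx5.91 .
\]

\begin{theorem}\label{th:limit}
The relation $\lambda=\frac12mJ(m)^4$ is an increasing bijection between $m\in(-\infty,27/4)$ and $\lambda\in(-\lambda_*,\infty)$. The pair $(r^{-4}V_r,r^{-2}P_r)$ converges in distribution to a pair $(\mathcal V,\mathcal P)$ such that, for $\lambda>-\lambda_*$ and $\nu\ge0$,
\[
\E\big[e^{-\lambda\mathcal V-\nu\mathcal P}\big]=\frac{\big(1+\nu J(m)^{-2}\big)^{-3/2}}{J(m)+4mJ'(m)}.
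\]
\end{theorem}

Budzinski \cite{Bud} proved that $\T$, with distances divided by $r$ and mass $1/(3r^4)$ per vertex, converges to the Brownian plane in the local Gromov--Hausdorff--Prokhorov sense. Since spheres of the Brownian plane have no volume \cite{LGS}, the variable $\mathcal V/3$ is distributed as the volume of its unit ball. So the convergence of $r^{-4}V_r$ was known, and the new part of Theorem \ref{th:limit} is the formula. As $J(m)=1+m/35+O(m^2)$, it gives $\E[\mathcal V/3]=2/21$, which agrees with the value $8x^3/21$ stated in \cite{LGS} for the mean area of the sphere of radius $x$.

\bigskip

Because Theorem \ref{th:ball} is exact, it also controls deviations that grow with the radius.

\begin{theorem}\label{th:tails}
When $r$ and $x$ both tend to infinity, at arbitrary speeds,
\[
\log\P\big(V_r\ge xr^4\big)\sim-\lambda_*x
\qquad\text{and}\qquad
\P\big(V_r^\bullet\ge xr^4\big)\sim\sqrt{\frac{2}{27\pi}}\;x^{-3/2}.
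\]
If moreover $x=o(r^3)$, then
\[
\log\P\big(V_r\le r^4/x\big)\sim\log\P\big(V_r^\bullet\le r^4/x\big)\sim-\Big(\frac{81x}{8}\Big)^{1/3}.
\]
\end{theorem}

Finally we turn to almost sure growth. Angel \cite{A} showed that $V_r/r^4$ eventually lies between $(\log r)^{-33/2-\eps}$ and $(\log r)^{6+\eps}$, and that the same holds for hulls with $32/3$ in place of $33/2$. He worked with type II triangulations, pointed out that the bounds carry over to type I, and remarked that the exponents were probably not optimal. Here is the sharp result for type I.

\begin{theorem}\label{th:lil}
Almost surely,
\[
\limsup_{r\to\infty}\frac{V_r}{r^4\log\log r}=\frac{512\,\pi^2}{\Gamma(1/4)^8},
\qquad
\liminf_{r\to\infty}\frac{(\log\log r)^3\,V_r}{r^4}=\liminf_{r\to\infty}\frac{(\log\log r)^3\,V^\bullet_r}{r^4}=\frac{81}8 .
\]
For every positive nondecreasing function $f$, almost surely, $\limsup_{r}V_r^\bullet/(r^4f(r))$ is $0$ if the series $\sum_r r^{-1}f(r)^{-3/2}$ converges, and is $+\infty$ if it diverges.
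\end{theorem}

\bigskip

We follow \cite{M} in turning the skeleton decomposition into a composition of generating functions, but we let the weight of a vertex depend on its distance to the root. The functions to be composed are then no longer explicit, and we replace formulas for them by a second order recursion. For constant weights, this is the recursion known for mobiles and slices of triangulations \cite{BDGmobiles,DF,BG}; see also Guitter \cite{G} for a decomposition of slices close to the one we use. Distance dependent weights and conserved quantities were used for labelled trees in \cite{BDGvertex}, and elliptic solutions of such recursions were found in \cite{BDGwalls}. Theorem \ref{th:profile} is an analogue of the formulas of Bousquet-M\'elou and Chapuy \cite{BMC} for the profile of embedded trees.

Section \ref{sec:prel} collects the known results that we need. Section \ref{sec:ball} establishes the recursion and proves Theorems \ref{th:ball} and \ref{th:profile}. Theorems \ref{th:limit} and \ref{th:tails} are proved in Section \ref{sec:asym}, and Theorem \ref{th:lil} in Section \ref{sec:growth}.

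\section{Preliminaries}\label{sec:prel}

The results of this section come from \cite{Kr,CLGfpp,M}; see in particular \cite[Section 2]{M}.

\subsection{Generating series}

A triangulation of the $p$-gon is a rooted planar map whose root face is bounded by a simple cycle of length $p$ and whose other faces are triangles. A single edge between two distinct vertices counts as a triangulation of the $2$-gon, which we call trivial. Let $T_p(x)$ count triangulations of the $p$-gon by inner vertices, and let $T(x,y)=\sum_{p\ge1}T_p(x)y^{p-1}$. Each $T_p$ has radius of convergence $\rho=1/(12\sqrt3)$. With $b$, $t$ and $\sigma$ as in Theorem \ref{th:ball}, the solution of Tutte's equation can be written
\begin{equation}\label{eq:T}
\sqrt3\,\big(1-2T(\rho b,y/12)\big)=\sigma(y),\qquad 0<y\le t.
\end{equation}
In particular $\sigma$ is decreasing, and $\sigma(t)=\sqrt{3-2t}\ge1$.

\subsection{Skeleton decomposition}\label{sec:skel}

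A triangulation of the $(r,p,q)$-cylinder has two distinguished faces, bounded by disjoint simple cycles: the bottom cycle, which has length $p$ and carries the root, and the top cycle, which has length $q$. Its other faces are triangles. Every top vertex is at distance $r$ from the bottom, and every top edge lies on a triangle whose third vertex is at distance $r-1$ from the bottom.

As usual, we open the root edge of $\T$ and insert a loop at $o$, which changes neither the vertices nor the distances. This loop is $B_0^\bullet$, and $B_r^\bullet$ becomes a triangulation of the $(r,1,P_r)$-cylinder.

A \emph{slot of width $\ell\geq 0$} is a triangulation of the $(\ell+2)$-gon. Its root vertex is called the \emph{apex}, and the other boundary vertices form a path of length $\ell$ called the \emph{base}.

A triangulation of the $(r,1,q)$-cylinder contains nested cycles $\partial_0,\dots,\partial_r$, the boundaries of its hulls, and the vertices of $\partial_k$ are at distance $k$ from $o$. For $k\geq1$, each edge of $\partial_k$ lies on a triangle whose third vertex is on $\partial_{k-1}$. Two consecutive such triangles enclose a slot, said to be of level $k$, with apex on $\partial_k$ and base along $\partial_{k-1}$. Every vertex other than $o$ is the apex or an inner vertex of exactly one slot. The skeleton decomposition is the resulting bijection between triangulations of the $(r,1,q)$-cylinder and the following data:
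\begin{enumerate}
\item an ordered forest of $q$ plane trees of height at most $r$, with exactly one vertex at height $r$, which belongs to the first tree;
\item for each $1\le k\le r$ and each vertex at height $r-k$ in the forest, an arbitrary slot, placed at level $k$, whose width is the number of children of this vertex.
\end{enumerate}

\subsection{The layers of the UIPT}

For $k<r$, let $L_{k,r}$ be the part of $\T$ between $\partial B_k^\bullet$ and $\partial B_r^\bullet$, rooted at an edge of $\partial B_k^\bullet$ determined by $B_k^\bullet$. Let $\F_k$ be the $\sigma$-field generated by $B_k^\bullet$, and set
\[
\gamma_q=[u^{q-1}](1-u)^{-3/2},\qquad \varphi^{\{j\}}(u)=1-\Big(j+\frac1{\sqrt{1-u}}\Big)^{-2}.
\]

\begin{lemma}[\cite{Kr,CLGfpp,M}]\label{lem:law}
Let $k\ge0$ and $j,p,q\ge1$, and let $\Delta$ be a triangulation of the $(j,p,q)$-cylinder with $|\Delta|$ vertices. On the event $\{P_k=p\}$,
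\begin{align}
\P(L_{k,k+j}=\Delta\mid\F_k)&=12^{q-p}\,\frac{\gamma_q}{\gamma_p}\,\rho^{|\Delta|-p},\label{eq:layer}\\
\P(P_{k+j}=q\mid\F_k)&=\frac{\gamma_q}{\gamma_p}\,\frac pq\,[u^p]\big(\varphi^{\{j\}}(u)\big)^q.\label{eq:trans}
\end{align}
In particular,
\begin{equation}\label{eq:perim}
\P(P_j=q)=\gamma_q\,(j+1)^{-3}\,\varphi^{\{j\}}(0)^{q-1}.
\end{equation}
\end{lemma}

\section{Ball volume}\label{sec:ball}

\subsection{A recursion for weighted slots}

Fix a sequence $(s_k)_{k\ge1}$ in $[0,1]$. For $k\ge0$ and $k\ge1$ respectively, define
\[
A_k(u)=\sum_{p\ge1}u^{p-1}\sum_M\ \prod_{v\text{ inner}}\rho s_{k+d(v,\partial M)},
\qquad
\Phi_k(u)=\sum_{\ell\ge0}u^\ell\sum_M\ \rho s_k\prod_{v\text{ inner}}\rho s_{k-1+d(v,\mathrm{base})}.
\]
In $A_k$ the map $M$ runs over triangulations of the $p$-gon, and in $\Phi_k$ it runs over slots of width $\ell$. Distances are measured in $M$.

\begin{lemma}\label{lem:rec}
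For every $k\ge1$,
\[
A_{k-1}(u)=u+\Phi_k(u)+A_{k-1}(u)^2,
\qquad
\Phi_k(u)=\rho s_k+\Phi_k(u)\big(A_{k-1}(u)+A_k(\Phi_k(u))\big).
\]
\end{lemma}

\begin{proof}
The first identity is Tutte's decomposition. Remove the root edge of a nontrivial triangulation of the $p$-gon. If the third vertex of the triangle on this edge is an inner vertex, we get a slot of width $p-1$ with this vertex as apex. Otherwise we get two triangulations of polygons whose perimeters add up to $p+1$. In both cases the distance from a vertex to the original boundary is its distance to the base, or to the boundary, of its piece. So the weights match.

For the second identity, let $M$ be a slot with apex $v$ and base $b_0,\dots,b_\ell$. The trivial slot contributes $\rho s_k$. Otherwise let $f$ be the triangle on the boundary edge $vb_0$, and let $w$ be its third vertex.

If $w=b_i$, then $f$ separates a triangulation of the polygon $b_0\cdots b_i$ from a slot with apex $v$ and base $b_i,\dots,b_\ell$. These two pieces are arbitrary.

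Suppose now that $w$ is not on the base; it may be equal to $v$. We proceed as in the construction of one layer of the skeleton. Call a triangle \emph{low} if it has a vertex on the base, and let $Z$ be the closed subset of the sphere formed by the low triangles and the root face. If the triangle across the edge $vw$ from $f$ is not low, let $D$ be the closure of the component of the complement of $Z$ that contains its interior. If it is low, let $D$ be the edge $vw$. The base is connected, avoids $D$, and touches every face of $Z$. By the Jordan curve theorem, $D$ is therefore bounded by a simple cycle in the first case, and $vw$ is not a loop in the second case. Hence $D$, rooted at $vw$, is a possibly trivial triangulation of the $p$-gon for some $p\ge1$.

Each of the $p$ sides of $D$ lies on a low triangle, whose third vertex is on the base. These $p$ triangles are distinct, the first one is $f$, and by planarity their third vertices appear in order along the base. They cut the rest of $M$ into $p$ slots, the last of which lies between the last triangle and the boundary edge $vb_\ell$. The apexes of these slots are the boundary vertices of $D$, and their bases concatenate into the base of $M$. Conversely, any triangulation of the $p$-gon and any $p$ slots can be glued in this way, and the construction above recovers them.

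It remains to compare weights. A path can leave one of the smaller slots only through its base or its apex, and the apex is adjacent to that base. So the distance to the base of $M$ and the distance to the base of the smaller slot agree inside it. In the polygon $b_0\cdots b_i$, the distance to the base of $M$ is the distance to the boundary. In $D$ it is $1+d(\cdot,\partial D)$. The two cases thus contribute $A_{k-1}(u)\Phi_k(u)$ and $\Phi_k(u)A_k(\Phi_k(u))$.
\end{proof}

It is convenient to rescale these series by setting
\[
\phi_k(u)=12\,\Phi_k(u/12),\qquad \psi_k(u)=\sqrt3\,\big(1-2A_k(u/12)\big).
\]
The first identity of Lemma \ref{lem:rec} becomes $\psi_{k-1}(u)^2=3-u-\phi_k(u)$. If all the weights are equal to $b$, then $\psi_k=\sigma$ by \eqref{eq:T}, and $\phi_k$ is the function
\[
\phi^{(b)}(u)=3-u-\sigma(u)^2,\qquad\text{which satisfies }\phi^{(b)}(t)=t .
\]
Comparison with the case $b=1$ shows that, for any weights, the series converge on $[0,1]$, where $0\le\phi_k\le1$ and $1\le\psi_k\le\sqrt3$. For $u\in[0,1]$ we may therefore define $y_k=y_k(u)$ and $\sigma_k=\sigma_k(u)$ by
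\[
y_0=u,\qquad y_k=\phi_k(y_{k-1}),\qquad \sigma_k=\psi_k(y_k).
\]
Lemma \ref{lem:rec} then reads
\begin{equation}\label{eq:system}
\sigma_k^2=3-y_k-y_{k+1}\quad(k\ge0),\qquad\qquad y_k(\sigma_{k-1}+\sigma_k)=2s_k\quad(k\ge1).
\end{equation}

\begin{proposition}\label{prop:weights}
For all $r,q\ge1$,
\[
\E\Big[\ind{P_r=q}\prod_{v\in B_r^\bullet,\ v\ne o}s_{d(o,v)}\Big]=\gamma_q\,y_r(0)^{q-1}\,y_r'(0).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:layer}, the left side is $12^{q-1}\gamma_q\sum_\Delta\prod_{v\ne o}\rho s_{d(o,v)}$, where $\Delta$ runs over triangulations of the $(r,1,q)$-cylinder. In a slot of level $k$, the base is at distance $k-1$ from $o$, and the apex is at distance $k$ and adjacent to the base. An inner vertex $v$ of this slot thus satisfies $d(o,v)=k-1+d(v,\mathrm{base})$. After summing over the slots, a vertex of the forest at height $r-k$ with $\ell$ children carries the weight $[u^\ell]\Phi_k(u)$. The sum over forests is then
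\[
\big(\Phi_r\circ\cdots\circ\Phi_1\big)'(0)\cdot\big(\Phi_r\circ\cdots\circ\Phi_1(0)\big)^{q-1}=y_r'(0)\,\big(y_r(0)/12\big)^{q-1},
\]
where the first factor accounts for the first tree.
\end{proof}

\subsection{Explicit computations and proof of Theorem \ref{th:ball}}

As long as the weights are constant, \eqref{eq:system} is a translation on a cubic curve. We need the following case of Euler's addition theorem, and we include a proof that also covers singular cubics.

\begin{lemma}\label{lem:euler}
Let $Q(x)=a^2-cx+3x^2-x^3$ with $a>0$. Suppose that
\[
Q(x)=(a-\tau_0x)^2-x(x-x_1)(x-x_2)
\]
with $\tau_0>0$ and $x_1<a/\tau_0<x_2$, and that $Q>0$ on $(-\infty,x_2]$. Then
\[
\int_{x_1}^{x_2}\frac{dx}{\sqrt{Q(x)}}=\int_{-\infty}^0\frac{dx}{\sqrt{Q(x)}}.
\]
\end{lemma}

\begin{proof}
For $\tau\ge\tau_0$ write $Q(x)=(a-\tau x)^2-xH_\tau(x)$, with $H_\tau(x)=x^2-(3-\tau^2)x+c-2a\tau$. Since $Q(a/\tau)>0$ we have $H_\tau(a/\tau)<0$, so $H_\tau$ has two roots $x_1(\tau)<a/\tau<x_2(\tau)$. Differentiating $H_\tau(x_i(\tau))=0$ gives
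\[
x_i'(\tau)=-\frac{2\,|a-\tau x_i(\tau)|}{x_2(\tau)-x_1(\tau)}=-\frac{2\sqrt{Q(x_i(\tau))}}{x_2(\tau)-x_1(\tau)},\qquad i=1,2.
\]
Both roots decrease, so they stay in the region where $Q>0$, and the integral of $Q^{-1/2}$ between them does not depend on $\tau$. As $\tau\to\infty$ we have $x_1(\tau)\le3-\tau^2\to-\infty$ and $x_2(\tau)=(c-2a\tau)/x_1(\tau)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
We first study $\Lambda_r$. Expanding $(b-y\sigma(y))^2=(t-y)^2(3-2t-y)$ gives $2b\sigma(y)+y\phi^{(b)}(y)=3t(2-t)$, and hence
\begin{equation}\label{eq:c}
c(y)=2a\sigma(y)+y\,\phi^{(b)}(y)>0.
\end{equation}
So $Q_y>0$ on $(-\infty,0]$ for every $y\in(0,t)$. Since $\sigma$ is positive and decreasing, $c$ is nondecreasing and at most $3$. Thus $Q_y(x)$ is nonincreasing in $y$ when $x\ge0$, and $I$ is an open interval with left end $0$. On $I$,
\begin{equation}\label{eq:Lprime}
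\Lambda_r'(y)=\frac1{\sqrt{Q_y(y)}}+\frac{c'(y)}2\left(\int_0^y\frac{x\,dx}{Q_y(x)^{3/2}}+r\int_{-\infty}^0\frac{|x|\,dx}{Q_y(x)^{3/2}}\right)>0.
\end{equation}

Now take $s_k=a$ for $k\le r$ and $s_k=b$ for $k>r$, and let $0\le u<\min(\phi_1(0),a^2/3)$. The weights are nondecreasing, so $\phi_k\le\phi_{k+1}\le\phi^{(b)}$, and each $\phi_k$ is strictly increasing. Starting from $y_0<y_1$, induction gives $y_0<y_1<y_2<\dots<t$. By \eqref{eq:system} the sequence $(\sigma_k)$ is strictly decreasing, and therefore $y_k\sigma_k<a<y_k\sigma_{k-1}$ for $1\le k\le r$. As also $y_0\sigma_0\le\sqrt3\,u<a$, we obtain
\begin{equation}\label{eq:interlace}
y_k<a/\sigma_k<y_{k+1}\quad(0\le k<r),\qquad y_r\sigma_r<a.
\end{equation}

For $1\le k\le r$, multiplying $\sigma_k^2-\sigma_{k-1}^2=y_{k-1}-y_{k+1}$ by $y_k$ gives $2a(\sigma_k-\sigma_{k-1})=y_{k-1}y_k-y_ky_{k+1}$. The quantity $2a\sigma_k+y_ky_{k+1}$ is thus the same for all $0\le k\le r$. The series $\psi_r$ and $\phi_{r+1}$ involve only the weight $b$, so $\sigma_r=\sigma(y_r)$ and $y_{r+1}=\phi^{(b)}(y_r)$. By \eqref{eq:c}, the common value is $c(y_r)$. Comparing coefficients, we deduce that
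\[
Q_{y_r}(x)=(a-\sigma_kx)^2-x(x-y_k)(x-y_{k+1}),\qquad0\le k<r.
\]
Together with \eqref{eq:interlace}, this shows that $Q_{y_r}>0$ on each $[y_k,y_{k+1}]$ with $k<r$. On $[0,u]$ we have $Q_{y_r}(x)\ge a^2-3x>0$. Hence $y_r\in I$, and Lemma \ref{lem:euler} applies to each of these $r$ intervals. Adding up,
\[
\Lambda_r(y_r(u))=\int_0^u\frac{dx}{\sqrt{Q_{y_r(u)}(x)}}.
\]
At $u=0$ this says that $y_*=y_r(0)$ is a zero of $\Lambda_r$. Differentiating at $u=0$ gives $\Lambda_r'(y_*)\,y_r'(0)=1/a$. Proposition \ref{prop:weights}, multiplied by the weight $a$ of the root vertex, now yields
\begin{equation}\label{eq:fixedq}
\E\Big[a^{V_r}b^{V_r^\bullet-V_r}\ind{P_r=q}\Big]=\frac{\gamma_q\,y_*^{q-1}}{\Lambda_r'(y_*)}.
\end{equation}
We conclude by multiplying by $z^{q-1}$ and summing over $q$.
\end{proof}

\begin{remark}
If $a=b<1$, then $Q_y(x)=(t-x)^2(3-2t-x)$ for every $y$. The substitution $t-x=3(1-t)/\sinh^2\xi$ turns $dx/\sqrt{Q_y(x)}$ into a constant multiple of $d\xi$, and sends $x=-\infty$ and $x=0$ to $\xi=0$ and $\xi=\theta$. So $y_*$ corresponds to $\xi=(r+1)\theta$. Since $1/\Lambda_r'(y_*)=(t-y_*)\sqrt{3-2t-y_*}$, this gives \eqref{eq:menard}.
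\end{remark}

\subsection{The law of the profile}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Take $s_k=1$ for $k>r$. The functions $y_1,\dots,y_r$ are analytic in $(s_1,\dots,s_r,u)$ near the origin, where they vanish. By \eqref{eq:system} and \eqref{eq:T}, they satisfy
\[
s_k=S_k(y_0,\dots,y_r):=\tfrac12\,y_k(\sigma_{k-1}+\sigma_k),\qquad1\le k\le r,
\]
where the $\sigma_k$ are the functions in the statement, except that $y_0=u$. The matrix $M=(\partial S_k/\partial y_l)_{1\le k,l\le r}$ is tridiagonal and invertible near the origin, and $\partial S_k/\partial y_{k-1}=-y_k/(4\sigma_{k-1})$ for $1\le k\le r$. Only $S_1$ depends on $y_0$. Differentiating in $u$ at $0$ and using Cramer's rule, we get $y_r'(0)=(\det M)^{-1}\prod_{k=1}^ry_k/(4\sigma_{k-1})$. Summing Proposition \ref{prop:weights} over $q$ therefore gives, with $u=0$,
\[
\E\Big[\prod_{k=1}^rs_k^{V_k-V_{k-1}}\Big]=\frac{F(y)}{\det M},\qquad F(y)=(1-y_r)^{-3/2}\prod_{k=1}^r\frac{y_k}{4\sigma_{k-1}}.
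\]
The Lagrange--Good formula \cite{Good} states that, if $s_k=y_k/g_k(y)$ with $g_k(0)\ne0$, then
\[
[s_1^{n_1}\cdots s_r^{n_r}]\,\frac{F(y)}{\det(\partial s/\partial y)}=[y_1^{n_1}\cdots y_r^{n_r}]\,F(y)\prod_{k=1}^rg_k(y)^{n_k+1}.
\]
It remains to apply it with $g_k=2/(\sigma_{k-1}+\sigma_k)$.
\end{proof}

\section{Scaling limit and tails}\label{sec:asym}

In this section we use Theorem \ref{th:ball} with $b=1$, and we write
\[
N=r+1,\qquad a=1-\delta,\qquad y=1-\omega,\qquad\kappa(\omega)=\sigma(1-\omega)=1+\frac{\omega}{1+\sqrt\omega}\in[1,3/2].
\]
Then $c(y)=3-2\delta\kappa(\omega)$, and the change of variable $x=1-U$ gives
\begin{gather}
\widetilde Q(U):=Q_y(1-U)=U^3-2\delta\kappa(\omega)(U-\omega)-2\delta\omega^{3/2}+\delta^2,\label{eq:Qtilde}\\
\Lambda_r(1-\omega)=\int_\omega^\infty\frac{dU}{\sqrt{\widetilde Q(U)}}-N\int_1^\infty\frac{dU}{\sqrt{\widetilde Q(U)}}.\label{eq:Ltilde}
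\end{gather}

\subsection{Proof of Theorem \ref{th:limit}}

The cubic $v^3-m(v-1)$ is positive on $[1,\infty)$ exactly when $m<27/4$. For $w>0$ and $m=2\lambda/w^2<27/4$, set
\begin{equation}\label{eq:F0}
F_0(w,\lambda)=\frac12\int_0^\infty\frac{dx}{\sqrt{(x+w)^3-2\lambda x}}=w^{-1/2}J(m).
\end{equation}
The first expression shows that $\partial_wF_0<0$. The second gives $\partial_wF_0=-\frac12w^{-3/2}(J(m)+4mJ'(m))$. Hence $J+4mJ'>0$, which means that $\frac12mJ(m)^4$ has a positive derivative. When $m\uparrow27/4$, the cubic acquires a double root at $3/2$ and $J(m)\to\infty$. When $m\to-\infty$, formula \eqref{eq:F0} with $\lambda=-1/2$ and $w=|m|^{-1/2}$ gives
\[
|m|^{1/4}J(m)\longrightarrow\frac12\int_0^\infty\frac{dx}{\sqrt{x^3+x}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}=(2\lambda_*)^{1/4}.
\]
This proves the first assertion of Theorem \ref{th:limit}. For $\lambda=\frac12mJ(m)^4$, define
\[
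w(\lambda)=J(m)^2,\qquad h(\lambda)=\frac1{J(m)+4mJ'(m)}.
\]
These functions are analytic on $(-\lambda_*,\infty)$, and $F_0(w(\lambda),\lambda)=1$. Moreover $w'>0$, and $w(\lambda)\to0$ as $\lambda\downarrow-\lambda_*$.

\begin{proposition}\label{prop:scaling}
Let $-\lambda_*<\lambda_1<0<\lambda_2$. For large $r$ there are functions $w_r$ and $h_r$, converging uniformly on $[\lambda_1,\lambda_2]$ to $w$ and $h$, such that for $\lambda\in[\lambda_1,\lambda_2]$ and $q\ge1$
\begin{equation}\label{eq:scaling}
\E\Big[e^{-\lambda V_r/N^4}\ind{P_r=q}\Big]=h_r(\lambda)\,\gamma_q\,\omega^{3/2}(1-\omega)^{q-1},\qquad\text{where }\omega=w_r(\lambda)/N^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eps=1/N$, $\delta=1-e^{-\lambda\eps^4}$ and $\omega=\eps^2w$, where $w>0$ is now a free variable. By \eqref{eq:Qtilde} and \eqref{eq:Ltilde}, the quantity $\frac\eps2\Lambda_r(1-\eps^2w)$ is equal to
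\[
F(w,\lambda,\eps):=\frac12\int_w^\infty\frac{dU}{\sqrt{R(U)}}-\frac12\int_1^\infty\frac{dU}{\sqrt{\widetilde Q(U)}},
\]
where
\[
R(U)=U^3-\frac{2\delta}{\eps^4}\Big(1+\frac{\eps^2w}{1+\eps\sqrt w}\Big)(U-w)-\frac{2\delta}{\eps^3}w^{3/2}+\frac{\delta^2}{\eps^6}.
\]
Regard $\eps$ as a real variable. The coefficients of the monic cubics $R$ and $\widetilde Q$ extend analytically to $\eps=0$, where $R(U)=U^3-2\lambda(U-w)$ and $\widetilde Q(U)=U^3$. Consider a small neighbourhood of the compact curve $\{(w(\lambda),\lambda,0):\lambda_1\le\lambda\le\lambda_2\}$. There, both cubics are positive on their ranges of integration, $F$ is real analytic, and $F(w,\lambda,0)=F_0(w,\lambda)-1$.

Since $\partial_wF_0<0$, the implicit function theorem gives, for large $r$, an analytic function $w_r$ on $[\lambda_1,\lambda_2]$ such that $F(w_r(\lambda),\lambda,1/N)=0$ and $w_r\to w$ uniformly. The function
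\[
h_r(\lambda)=-\Big(2\,w_r(\lambda)^{3/2}\,\partial_wF(w_r(\lambda),\lambda,1/N)\Big)^{-1}
\]
is also analytic, and it converges uniformly to $h$.

If $\lambda\ge0$, the number $1-w_r(\lambda)/N^2$ belongs to $I$ and is a zero of $\Lambda_r$. It is thus equal to $y_*$, and \eqref{eq:scaling} is a restatement of \eqref{eq:fixedq}. For fixed $r$ and $q$, the right side of \eqref{eq:scaling} is analytic on all of $[\lambda_1,\lambda_2]$, and the left side is a power series in $e^{-\lambda/N^4}$ with nonnegative coefficients. By Pringsheim's theorem, such a series is singular at its radius of convergence. So it converges on the whole interval, and the identity holds there.
\end{proof}

Multiplying \eqref{eq:scaling} by $e^{-\nu q/N^2}$ and summing over $q$, we find that for $\lambda>-\lambda_*$ and $\nu\ge0$
\begin{equation}\label{eq:laplace}
\E\Big[e^{-\lambda V_r/N^4-\nu P_r/N^2}\Big]\xrightarrow[r\to\infty]{}h(\lambda)\Big(1+\frac\nu{w(\lambda)}\Big)^{-3/2}.
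\end{equation}
The limit is continuous and equals $1$ at the origin, so the convergence in distribution follows. The formula for the limit law extends to $\lambda\in(-\lambda_*,0)$ by uniform integrability, which comes from \eqref{eq:laplace} at a smaller value of $\lambda$. This completes the proof of Theorem \ref{th:limit}. \qed

\subsection{Proof of Theorem \ref{th:tails}}

We start by rewriting \eqref{eq:menard}. The function $g(\theta)=-\log\big(3^{3/2}\cosh\theta\,(\cosh^2\theta+2)^{-3/2}\big)$ is an increasing bijection of $[0,\infty)$, and
\begin{equation}\label{eq:g}
g(\theta)=\frac{\theta^4}6-\frac{\theta^6}{27}+O(\theta^8)\quad(\theta\to0),\qquad g(\theta)\sim2\theta\quad(\theta\to\infty).
\end{equation}
The case $r=0$ of \eqref{eq:menard} says that the weight there is $e^{-g(\theta)}$, so that
\begin{equation}\label{eq:hullg}
\E\big[e^{-g(\theta)V_r^\bullet}\big]=e^{-g(N\theta)}.
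\end{equation}
Letting $\theta\to0$ gives $\E[V_r^\bullet]=N^4$. The next lemma shows that, under a strong penalization, the holes make no difference to first order.

\begin{lemma}\label{lem:strong}
If $\delta\to0$ and $r\delta^{1/4}\to\infty$, then
\[
\log\E\big[(1-\delta)^{V_r}\big]\sim\log\E\big[(1-\delta)^{V^\bullet_r}\big]\sim-r\,(96\,\delta)^{1/4}.
\]
\end{lemma}

\begin{proof}
For the hull this follows from \eqref{eq:g} and \eqref{eq:hullg}, with $\theta\sim(6\delta)^{1/4}$. As $V_r\le V_r^\bullet$, only an upper bound on $\E[(1-\delta)^{V_r}]$ is missing.

Let $\omega=1-y_*$. By \eqref{eq:Qtilde} we have $\widetilde Q(\omega v)=\omega^3S(v)$, where
\[
S(v)=v^3-m(v-1)-\eta(2-\eta),\qquad m=\frac{2\delta\kappa(\omega)}{\omega^2},\qquad\eta=\frac\delta{\omega^{3/2}}.
\]
The last inequality in \eqref{eq:interlace} says that $\eta<1$. Since $S(3/2)>0$, we get $m<27/4$. Hence $\omega^2>8\delta/27$ and $\eta=O(\delta^{1/4})\to0$. On $[1,\infty)$ we have $\widetilde Q(U)=U^3(1+O(\delta))$, so the equation $\Lambda_r(y_*)=0$ gives, by \eqref{eq:Ltilde},
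\begin{equation}\label{eq:flight}
\int_1^\infty\frac{dv}{\sqrt{S(v)}}\sim2r\sqrt\omega .
\end{equation}
The right side tends to infinity. As $\eta\to0$ and $0<m<27/4$, this forces $m\to27/4$. Consequently $\omega\to0$, $\kappa(\omega)\to1$ and $\omega^2\sim8\delta/27$.

Let $v_0=\sqrt{m/3}\to3/2$ and $\mu=S(v_0)\to0$. Then $S(v)=\mu+(v-v_0)^2(v+2v_0)$, and the left side of \eqref{eq:flight} is equivalent to $\frac{\sqrt2}3\log(1/\mu)$. Therefore
\[
\log(1/\mu)\sim3\sqrt2\,r\,(8\delta/27)^{1/4}=r\,(96\,\delta)^{1/4}.
\]
Finally, in \eqref{eq:Lprime} we keep only the part of the first integral where $x=1-\omega v$ with $|v-v_0|\le\sqrt\mu$. There $x\to1$ and $S(v)=O(\mu)$. Also $c'(y_*)=2\delta\kappa'(\omega)\sim2\delta$. So there are constants $C_1,C_2>0$ such that
\[
\omega^{3/2}\Lambda_r'(y_*)\ge C_1\,\omega^{3/2}\,\delta\,\frac{\omega\sqrt\mu}{(\omega^3\mu)^{3/2}}=\frac{C_1\delta}{\omega^2\mu}\ge\frac{C_2}\mu.
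\]
By Theorem \ref{th:ball}, $\E[(1-\delta)^{V_r}]\le\mu/C_2$, which is the required bound.
\end{proof}

We shall use the lower bound of the G\"artner--Ellis theorem in the following local form. Along a sequence, let $Z$ be a real random variable, $E$ an event, and $n\to\infty$ a real number. Suppose that $n^{-1}\log\E[e^{n\beta Z}\mathbf 1_E]\to L(\beta)$ for all $\beta$ in an open interval, where $L$ is finite and differentiable. Then, for $\beta$ in this interval and every open set $O$ containing $L'(\beta)$,
\begin{equation}\label{eq:GE}
\liminf\ n^{-1}\log\P(Z\in O)\ge L(\beta)-\beta L'(\beta).
\end{equation}
Indeed, under the probability measure proportional to $e^{n\beta Z}\mathbf 1_E\,d\P$, the exponential Markov inequality shows that $Z\to L'(\beta)$ in probability, and \eqref{eq:GE} follows by undoing the change of measure.

\begin{proof}[Proof of Theorem \ref{th:tails}]
We argue along an arbitrary sequence of pairs $(r,x)$ as in the statement. Replacing $r^4$ by $N^4$ only multiplies $x$ by $1+o(1)$, so we may use either.

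\medskip
\emph{Upper tail of balls.} Markov's inequality and \eqref{eq:laplace} give $\limsup x^{-1}\log\P(V_r\ge xN^4)\le-\lambda_*$. For the converse we force the perimeter to be large. The sequence $(\gamma_q)$ is increasing, so for every integer $M\ge0$ and all $\omega,\eta\in(0,1)$,
\[
(1-\omega)^M\le\sum_{q>M}\gamma_q\,\omega^{3/2}(1-\omega)^{q-1}\le\eta^{-3/2}\Big(\frac{1-\omega}{1-\eta\omega}\Big)^M.
\]
Let $n\to\infty$, $Z=V_r/(nN^4)$ and $E=\{P_r>nN^2\}$. Proposition \ref{prop:scaling} and these bounds, with $\eta$ arbitrarily small, give
\[
n^{-1}\log\E\big[e^{n\beta Z}\mathbf 1_E\big]\longrightarrow L(\beta):=-w(-\beta),\qquad\beta<\lambda_*.
\]
The function $L$ is convex as a limit of convex functions, $L'>0$, and $L(\beta)\to0$ as $\beta\uparrow\lambda_*$. Fix $\beta\in(0,\lambda_*)$ and $\eta>0$, and choose $n=(1+\eta)x/L'(\beta)$. Then \eqref{eq:GE}, with $O=(L'(\beta)/(1+\eta),\infty)$, gives
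\[
\liminf\ x^{-1}\log\P(V_r\ge xN^4)\ge(1+\eta)\Big(\frac{L(\beta)}{L'(\beta)}-\beta\Big).
\]
Since $L'(\beta)\ge L'(0)>0$, the right side tends to $-\lambda_*$ as $\eta\downarrow0$ and $\beta\uparrow\lambda_*$.

\medskip
\emph{Upper tail of hulls.} Let $X=V_r^\bullet/N^4$, so that $\E[X]=1$. For $\lambda\in(0,1]$, choose $\theta$ such that $N^4g(\theta)=\lambda$. Then $(N\theta)^4=6\lambda(1+O(\sqrt\lambda))$, and \eqref{eq:g} gives $g(N\theta)=\lambda-(N^6-N^4)\theta^6/27+O(\lambda^2)$. By \eqref{eq:hullg}, uniformly in $r$,
\[
\E\big[e^{-\lambda X}\big]=1-\lambda+(1-N^{-2})(2\lambda/3)^{3/2}+O(\lambda^2).
\]
For every $\lambda>0$, the function $\Psi(v)=x^{1/2}\,\E[(X-vx)_+]$ therefore satisfies
\[
\int_0^\infty e^{-\lambda v}\Psi(v)\,dv=\frac{x^{3/2}}{\lambda^2}\Big(\E\big[e^{-\lambda X/x}\big]-1+\frac\lambda x\Big)\longrightarrow(2/3)^{3/2}\lambda^{-1/2}.
\]
By the continuity theorem for Laplace transforms \cite[XIII.1]{Fe}, the measures $\Psi(v)\,dv$ converge vaguely to $(2/3)^{3/2}(\pi v)^{-1/2}dv$. The functions $\Psi$ are monotone and convex, so they converge pointwise on $(0,\infty)$, and so do their left derivatives. At $v=1$ this gives $x^{3/2}\P(X\ge x)\to(2/3)^{3/2}/(2\sqrt\pi)=\sqrt{2/(27\pi)}$.

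\medskip
\emph{Lower tails.} Let $n=x^{1/3}$, so that $n\to\infty$ and $n=o(r)$. Let $Z$ be either $-xV_r/r^4$ or $-xV_r^\bullet/r^4$. Lemma \ref{lem:strong} with $1-\delta=e^{-\beta n^4/r^4}$ gives
\[
n^{-1}\log\E\big[e^{n\beta Z}\big]\longrightarrow L(\beta):=-(96\beta)^{1/4},\qquad\beta>0.
\]
At $\beta_0=(3/8)^{1/3}$ we have $L'(\beta_0)=-1$ and $L(\beta_0)+\beta_0=-3\beta_0=-(81/8)^{1/3}$. Markov's inequality at $\beta_0$ gives $\limsup n^{-1}\log\P(Z\ge-1)\le-3\beta_0$. The matching lower bound is \eqref{eq:GE} with $O=(-1,\infty)$ and $\beta\downarrow\beta_0$.
\end{proof}

\section{Volume growth}\label{sec:growth}

\subsection{Decoupling distant scales}

To pass from Theorem \ref{th:tails} to Theorem \ref{th:lil}, we need a substitute for independence. It comes from the event that a single tree of the skeleton crosses a layer.

\begin{lemma}\label{lem:doeblin}
For all $k,j\ge1$ there is an $\F_k$-measurable random variable $G\in[0,1]$ such that
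\[
\P(P_{k+j}=q\mid\F_k)\ge G\cdot\P(P_j=q)\quad\text{for all }q\ge1,\qquad\text{and}\qquad\E[G]=\Big(\frac{j+1}{k+j+1}\Big)^3.
\]
\end{lemma}

\begin{proof}
The series $\varphi^{\{j\}}$ has nonnegative coefficients, so $[u^p](\varphi^{\{j\}})^q\ge q\,\varphi^{\{j\}}(0)^{q-1}[u^p]\varphi^{\{j\}}$ for $p\geq1$. Its derivative is $(1+j\sqrt{1-u})^{-3}$. By \eqref{eq:trans} and \eqref{eq:perim}, the inequality holds if we set, on $\{P_k=p\}$,
\[
G=\frac{(j+1)^3}{\gamma_p}\,[u^{p-1}]\big(1+j\sqrt{1-u}\big)^{-3}.
\]
Summing the inequality over $q$ shows that $G\le1$. Using \eqref{eq:perim} for $P_k$, with $1-\varphi^{\{k\}}(0)=(k+1)^{-2}$, we get
\[
\E[G]=\frac{(j+1)^3}{(k+1)^3}\Big(1+\frac j{k+1}\Big)^{-3}=\Big(\frac{j+1}{k+j+1}\Big)^3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:BC}
Let $(r_n)$ be an increasing sequence of positive integers. Put $d_n=r_n-r_{n-1}$, let $j_n$ be integers with $1\le j_n<d_n$, and put $k_n=r_{n-1}+j_n$. Let $E_n$ be sets of triangulations of the cylinder, and suppose that the probabilities $\pi_n=\P(L_{j_n,d_n}\in E_n)$ have an infinite sum. Then
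\[
\P\big(L_{k_n,r_n}\in E_n\text{ for infinitely many }n\big)\ge\liminf_{n\to\infty}\Big(\frac{j_n+1}{k_n+1}\Big)^3.
\]
\end{lemma}

\begin{proof}
The layers $L_{k_n,r_n}$ and $L_{j_n,d_n}$ have the same height. By \eqref{eq:layer}, their conditional laws given the hulls that they surround are the same function of the bottom perimeter. Lemma \ref{lem:doeblin}, with $k=r_{n-1}$ and $j=j_n$, thus gives variables $G_n$ such that
\[
\P\big(L_{k_n,r_n}\in E_n\mid\F_{r_{n-1}}\big)\ge G_n\pi_n.
\]
The event on the left belongs to $\F_{r_n}$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of these events occur almost surely on $\Omega=\{\sum G_n\pi_n=\infty\}$. The averages $Y_M=\sum_{n\le M}G_n\pi_n/\sum_{n\le M}\pi_n$ lie in $[0,1]$ and tend to $0$ outside $\Omega$. Fatou's lemma then gives $\P(\Omega)\ge\limsup\E[Y_M]\ge\liminf\E[G_n]$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lil}}

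\emph{Bounds that hold for all large $r$.} Fix $\eta\in(0,1/2)$ and let $r=\lfloor(1+\eta)^n\rfloor$, so that $\log\log r\sim\log n$. By Theorem \ref{th:tails},
\begin{align*}
\P\big(V_r\ge(1+\eta)\lambda_*^{-1}r^4\log\log r\big)&=n^{-(1+\eta)+o(1)},\\
\P\big(V_r\le(1-\eta)\tfrac{81}8r^4(\log\log r)^{-3}\big)&=n^{-(1-\eta)^{-1/3}+o(1)}.
\end{align*}
Both are summable in $n$. We apply the Borel--Cantelli lemma, use the monotonicity of $V_r$ between these radii, and let $\eta\to0$. This shows that the upper limit in Theorem \ref{th:lil} is at most $1/\lambda_*$, and that both lower limits are at least $81/8$.

Since $f$ is nondecreasing, $\sum_r r^{-1}f(r)^{-3/2}$ converges if and only if $\sum_nf(K^n)^{-3/2}$ does, for any integer $K\ge2$. If it converges, then $f\to\infty$, and by Theorem \ref{th:tails} the probabilities $\P(V^\bullet_{2^{n+1}}\ge\eta\,2^{4n}f(2^n))$ are summable for every $\eta>0$. Hence $V_r^\bullet/(r^4f(r))\to0$ almost surely.

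\medskip
\emph{The two constants are attained.} We apply Lemma \ref{lem:BC} with $r_n=(n!)^2$ and $j_n=nr_{n-1}$, for $n\geq 2$. Then
\[
d_n\sim r_n,\qquad j_n\sim k_n\sim r_n/n,\qquad\log\log r_n\sim\log n,
\]
and the lower bound in that lemma equals $1$.

Let $W(k,r)$ be the number of vertices of $B_r$ outside $B_k^\bullet$. It is a function of $L_{k,r}$, since it counts the vertices of this layer whose distance to the bottom is between $1$ and $r-k$. It satisfies $V_r-V_k^\bullet\le W(k,r)\le V_r$. Consider the events
\[
\big\{W(k_n,r_n)\ge(1-2\eta)\lambda_*^{-1}r_n^4\log n\big\}.
\]
By Theorem \ref{th:tails} and $\E[V_j^\bullet]=(j+1)^4$, for large $n$ the corresponding $\pi_n$ satisfy
\[
\pi_n\ge\P\big(V_{d_n}\ge(1-\eta)\lambda_*^{-1}r_n^4\log n\big)-\P\big(V^\bullet_{j_n}\ge r_n^4\big)\geq n^{-1+\eta+o(1)}-O(n^{-4}).
\]
Their sum diverges, so almost surely infinitely many of these events occur. Letting $\eta\to0$, the upper limit for balls is at least $1/\lambda_*$.

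Next consider the events
\[
\big\{V^\bullet_{r_n}-V^\bullet_{k_n}\le(1+\eta)\tfrac{81}8r_n^4(\log n)^{-3}\big\}.
\]
Here $\pi_n\ge\P\big(V^\bullet_{d_n}\le(1+\eta)\frac{81}8r_n^4(\log n)^{-3}\big)=n^{-(1+\eta)^{-1/3}+o(1)}$, so again infinitely many occur. Moreover $\P(V^\bullet_{k_n}>r_n^4/n^2)=O(n^{-2})$ by Markov's inequality, so almost surely $V^\bullet_{k_n}\le r_n^4/n^2$ for large $n$. The lower limit for hulls is therefore at most $81/8$, and so is the one for balls.

\medskip
\emph{Divergent case of the integral test.} We may assume that $f\to\infty$, since a bounded $f$ can be replaced by $\log\log(r+3)$. Fix $M>0$ and an integer $K\ge2$. Take $r_n=K^{2n}$ and $j_n=K^{2n-1}$, put $x_n=Mf(r_n)$, and consider the events $\{V^\bullet_{r_n}-V^\bullet_{k_n}\ge x_nr_n^4\}$. By Theorem \ref{th:tails},
\[
\pi_n\ge\P\big(V^\bullet_{d_n}\ge2x_nr_n^4\big)-\P\big(V^\bullet_{j_n}\ge x_nr_n^4\big)
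\sim\sqrt{\frac2{27\pi}}\,\Big(2^{-3/2}(1-K^{-2})^6-K^{-6}\Big)\,x_n^{-3/2}.
\]
The constant is positive, so $\sum\pi_n=\infty$. By Lemma \ref{lem:BC}, $\limsup V_r^\bullet/(r^4f(r))\ge M$ with probability at least $(K/(K+1))^3$. Letting $K\to\infty$ and then $M\to\infty$ completes the proof. \qed

\end{document}
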